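\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AC}{\mathcal{AC}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\defn}[1]{\textsl{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\codim}{codim}

\title{The $F=H$ conjecture for accordion complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~Manneville proved that the accordion complex of a dissected polygon has as many facets as the dissection has serpent nests. This is the value at $x=y=1$ of an identity between two polynomials, the $F$-triangle and the $H$-triangle, conjectured by F.~Chapoton (2016). We prove the whole identity, bijectively, for every dissection of an unpunctured surface whose accordion complex is finite. We deduce that the $\gamma$-vectors of these complexes are $f$-vectors of flag complexes, and that the $h$-polynomials of Stokes complexes are ultra log-concave but not always real-rooted. Finally, we determine exactly when the companion identity $F=M$ holds, and disprove the $F=M$ conjecture of A.~Garver and T.~McConville.

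\medskip\noindent
\textsc{keywords.} Accordion complex $\cdot$ Serpent nests $\cdot$ Chapoton triangles $\cdot$ Gentle algebras $\cdot$ Semibricks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Y.~Baryshnikov~\cite{Bar} attached to each quadrangulation of a polygon a simplicial sphere, its \defn{Stokes complex}. F.~Chapoton~\cite{Cha} proposed to treat these spheres as cluster complexes, with configurations of paths called \defn{serpent nests} in the role of nonnesting partitions. He defined an $F$-triangle counting faces and an $H$-triangle counting nests, and conjectured that they are related by the same substitution as for root systems~\cite[Conjecture~4.5]{Cha}. For root systems, this identity is a theorem of M.~Thiel~\cite{Thi}. A second identity, between the $F$-triangle and the $M$-triangle of noncrossing partitions, is a theorem of C.~Athanasiadis~\cite{Ath}.

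Stokes complexes were extended to \defn{accordion complexes} of arbitrary dissections~\cite{GM18,MP}, and then to surfaces by Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP19,PPP21}. For polygons, T.~Manneville~\cite{Man} constructed a recursive bijection between facets and serpent nests, which gives the conjecture at $x=y=1$. For the related nonkissing complexes of grid shapes, A.~Garver and T.~McConville~\cite{GM20} proved an $F=H$ identity in which $H$ counts ``nonfriendly'' sets of segments, and they conjectured $F=M$. To our knowledge, both F.~Chapoton's conjecture and theirs have remained open.

We prove the first conjecture for all dissections with a finite accordion complex (Theorem~\ref{thm:main}). The proof describes serpent nests in two ways. They are the semibricks of a gentle algebra, which ties them to flips through a theorem of S.~Asai~\cite{Asa}. They are also the solutions of a system of local linear conditions, which makes them easy to count. The correspondence between semibricks and these solutions needs no finiteness hypothesis (Theorem~\ref{thm:infinite}).

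The second description gives precise information on $h$-vectors. The $\gamma$-vector counts the faces of an explicit flag complex (Corollary~\ref{cor:gamma}). For Stokes complexes, the $h$-polynomial is ultra log-concave (Theorem~\ref{thm:ulc}), and this cannot be improved to real-rootedness (Theorem~\ref{thm:roots}). As for $F=M$, we give a necessary and sufficient condition valid for every $\tau$-tilting finite algebra (Theorem~\ref{thm:FM}). It fails for a quadrangulation with six squares and for a grid shape with five interior vertices.

\subsection{Overview}

Section~\ref{sec:accordions} recalls accordion complexes and the results of $\tau$-tilting theory that we use. Section~\ref{sec:nests} defines serpent nests and proves the conjecture. Section~\ref{sec:h} treats the $h$-vector, and Section~\ref{sec:M} the $M$-triangle.

\section{Accordion dissections}\label{sec:accordions}

A \defn{dissection} $\D$ consists of finitely many oriented polygons, its \defn{cells}, with some edges glued in pairs so as to form an oriented surface whose vertices all lie on the boundary. Monogons and digons are allowed. The glued pairs are the \defn{diagonals}, and $n$ denotes their number. The two edges forming a diagonal are its \defn{sides}. An \defn{angle} is a corner of a cell between two sides. We direct angles clockwise around their cell, and write $s^-$ and $s^+$ for the angles entering and leaving a side~$s$, when they exist.

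An \defn{accordion} is a curve between two boundary edges which goes through cells only by cutting off corners. We identify curves cutting the same sequence of corners, and discard those which merely turn around one vertex. The \defn{accordion complex} $\AC(\D)$ consists of the sets of accordions that can be drawn without crossings or self-crossings. For a polygon, this is the complex of~\cite{Man}. We say that $\D$ is of \defn{finite type} if $\AC(\D)$ is finite.

Fix a direction along the boundary. Sliding both endpoints of a diagonal $\delta$ in this direction gives the \defn{initial accordion} of~$\delta$. If $\iota(\sigma)$ denotes the number of initial accordions in a face $\sigma$, the \defn{$F$-triangle} and the \defn{$h$-polynomial} are
\[
F_\D(x,y)=\sum_{\sigma\in\AC(\D)}x^{|\sigma|-\iota(\sigma)}y^{\iota(\sigma)},
\qquad
h_\D(x)=\sum_{\sigma\in\AC(\D)}x^{|\sigma|}(1-x)^{n-|\sigma|}.
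\]

Let $A_\D$ be the $\C$-algebra of the quiver whose vertices are the diagonals and whose arrows are the angles, with a zero relation $s^-s^+$ at each side having two angles. We view modules as representations of this quiver. The algebra $A_\D$ is gentle, and every gentle algebra arises in this way~\cite{PPP19}.

\begin{enumerate}
\item[(A)] The complex $\AC(\D)$ is isomorphic to the support $\tau$-tilting complex of $A_\D$. The initial accordions for the two directions correspond to the projectives and to the shifted projectives (\cite{PPS} for polygons, \cite{PPP19,PPP21} in general).
\end{enumerate}
Taking the mirror image of $\D$ exchanges the two directions and will not affect serpent nests. We may thus assume that the initial accordions are the shifted projectives.

A \defn{semibrick} is a direct sum of modules $B_i$ with $\End B_i=\C$ and $\Hom(B_i,B_j)=0$ for $i\ne j$. Now let $A$ be any algebra with $n$ simple modules and a finite support $\tau$-tilting complex. Its facets are the support $\tau$-tilting pairs $T=(M,P)$, ordered by inclusion of the torsion classes $\Fac M$.

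\begin{enumerate}
\item[(B)] Every facet has $n$ vertices, each of which can be flipped in a unique way, and flips are the cover relations~\cite{AIR}. A vertex of $T$ is an \defn{ascent} or a \defn{descent} according as its flip goes up or down. Shifted projectives are always ascents. The facets containing a given face form an interval~\cite{Jas,DIRRT}.
\item[(C)] The map $T\mapsto B(T)=M/\operatorname{rad}_{\End M}M$ is a bijection from facets to semibricks. The summands of $B(T)$ correspond to the descents of $T$, and $\Fac M$ is the smallest torsion class containing $B(T)$~\cite[Theorem~1.3, Lemma~1.5 and Section~1.2]{Asa}.
\end{enumerate}

By (B), every face $\sigma$ lies in exactly one facet whose descents all belong to $\sigma$, namely the least facet containing it. Writing $\asc$ and $\des$ for the numbers of ascents and descents, we get
\begin{equation}\label{eq:shelling}
F_\D(x,y)=\sum_T x^{\des T}(1+x)^{\asc T-\iota(T)}(1+y)^{\iota(T)},
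\qquad h_\D(x)=\sum_T x^{\des T}.
\end{equation}

\section{The serpent nest conjecture}\label{sec:nests}

\subsection{Serpents and serpent nests}

A \defn{serpent} is an undirected curve that starts and ends inside cells, crosses at least one diagonal, and cuts off an angle between any two consecutive crossings. Only the sequence of diagonals and angles matters, so serpents are the strings of $A_\D$. Primitive closed curves of the same kind, or \defn{closed serpents}, are its bands. By~\cite{BR,Pla}, the dissection $\D$ is of finite type if and only if it has no closed serpent, and then every indecomposable module is the string module $M_S$ of a serpent~$S$. All dissections of polygons are of finite type.

A \defn{passage} is a crossing of a diagonal $\delta$ by a serpent. At each side $s$ of $\delta$, it turns through $s^-$, or stops with a \defn{head} at $s$, or turns through $s^+$. These three behaviours are ordered along $\delta$ as
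\begin{equation}\label{eq:order}
s^-<\text{head}<s^+ .
\end{equation}
Take two distinct passages through $\delta$, and follow them through a side $s$ for as long as they turn through the same angles. If they then both stop, they \defn{collide}. Otherwise they behave differently, and \eqref{eq:order} orders them along the last diagonal they crossed together. We carry this order back to $\delta$ along two parallel curves. The passages are \defn{compatible} if they do not collide and the two sides of $\delta$ give the same order along~$\delta$.

A \defn{serpent nest} is a set of serpents in which any two distinct passages through the same diagonal are compatible. For polygons this is the definition of~\cite[Section~3.1]{Man}. Collisions are Condition~1 there (two serpents ending in the same cell after the same diagonal), and conflicting orders are Conditions~2 to~4.

The \defn{rank} $\rk N$ of a nest $N$ is its number of serpents. A serpent of $N$ is \defn{simple} if it has a single passage and no other serpent of $N$ crosses the same diagonal. The \defn{$H$-triangle} is
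\[
H_\D(x,y)=\sum_N x^{\rk N}y^{\#\{\text{simple serpents of }N\}}.
\]

A \defn{pattern} is a family of nonnegative integers $d_\delta$ and $r_\alpha$, indexed by the diagonals and the angles, such that for each side $s$ of each diagonal $\delta$,
\begin{equation}\label{eq:pattern}
\eta_s:=d_\delta-r_{s^-}-r_{s^+}\in\{0,1\}.
\end{equation}
Missing angles count as $0$. Counting how often a nest crosses each diagonal and each angle gives a pattern, where $\eta_s$ is the number of heads at~$s$. The next lemma makes precise the description by local pictures found in~\cite{Cha,Man}.

\begin{lemma}\label{lem:pattern}
In finite type, this is a bijection from serpent nests to patterns.
\end{lemma}

\begin{proof}
We draw a pattern as follows. Put $d_\delta$ points on each diagonal $\delta$. At each angle $\alpha$, take on each of its two sides the $r_\alpha$ points closest to the corner, and join them by nested arcs. If a point is left over at a side, put a head there. The resulting curves are serpents, as none is closed. No two passages collide since $\eta_s\le 1$; in particular the serpents are distinct. Both sides of a diagonal order its passages by their actual positions. So the drawing is a nest with the given pattern.

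Conversely, let $N$ be a nest. The comparison through a side is lexicographic, so it totally orders the passages through the diagonal, and the two sides agree. Place the passages in this order. At a side $s$, those turning through $s^-$ come first and those turning through $s^+$ come last. The arcs in an angle are nested, because the order is carried along parallel curves. Hence $N$ is the drawing of its pattern.
\end{proof}

\subsection{Main result}

In our notation, the conjecture reads as follows.

\begin{conjecture}[{\cite[Conjecture~4.5]{Cha}}]
For every quadrangulation $\D$ of a polygon,
\begin{equation}\label{eq:FH}
H_\D(x,y)=(x-1)^n\,F_\D\Big(\frac1{x-1},\frac{1+(y-1)x}{x-1}\Big).
\end{equation}
\end{conjecture}

\begin{theorem}\label{thm:main}
Let $\D$ be any dissection of finite type. There is an explicit bijection $\Phi$ from the facets of $\AC(\D)$ to the serpent nests of $\D$ such that
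\begin{enumerate}
\item the rank of $\Phi(T)$ is the number of ascents of $T$;
\item $\Phi(T)$ has a simple serpent at $\delta$ if and only if $T$ contains the initial accordion of $\delta$.
\end{enumerate}
Consequently \eqref{eq:FH} holds for $\D$, and $H_\D(x,1)=h_\D(x)$.
\end{theorem}

The key step is the following lemma. Closely related noncrossing models for the descents of a facet appear in~\cite{GM18,GM20,PPP21}. The lemma says that serpent nests, although introduced as nonnesting objects, are themselves such a model.

\begin{lemma}\label{lem:semibrick}
A set $N$ of serpents is a nest if and only if $\bigoplus_{S\in N}M_S$ is a semibrick.
\end{lemma}

\begin{proof}
By~\cite{CB}, the space $\Hom(M_S,M_{S'})$ has a basis indexed by the identifications of a factor substring of $S$ with an image substring of $S'$. In our terms, this is a parallel run of $S$ and $S'$ such that, at each of its two outer sides $s$,
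\begin{center}
$S$ stops or turns through $s^+$, \quad and \quad $S'$ stops or turns through $s^-$.
\end{center}
Such a run is necessarily maximal. The condition at $s$ says that either both serpents stop, or $S'<S$ in the order \eqref{eq:order}.

Apart from the runs giving identity maps, a maximal run consists of pairs of distinct passages, and every pair of distinct passages through a diagonal lies on one such run. Fix one of these runs.

If there is a collision at one end, the passages are incompatible. The condition at the other end holds for $(S,S')$ or for $(S',S)$, so the run gives a map.

Suppose that there is no collision. The order \eqref{eq:order} goes clockwise around the cell being entered. As the surface is oriented, the clockwise orders at the two ends of the run become opposite when carried to a common diagonal. So the passages are incompatible exactly when the same serpent is the smaller one at both ends, that is, when the run gives a map in one direction.

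Thus $N$ is a nest if and only if identities are the only basis maps between the $M_S$, $S\in N$.
\end{proof}

The bijection $\Phi$ reads the bricks labelling the descents of a facet as a nest, and then applies the duality on nests introduced in~\cite[Section~4]{Cha}. The final computation is the usual one with a shelling; compare~\cite{GM20}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A), (C) and Lemma~\ref{lem:semibrick}, the summands of $B(T)$ form a nest $N(T)$ of rank $\des T$, and $T\mapsto N(T)$ is a bijection. A facet $T=(M,P)$ contains the shifted projective at $\delta$ if and only if $M$ vanishes at $\delta$. The modules vanishing at $\delta$ form a torsion class, so by (C) this happens if and only if $B(T)$ vanishes at $\delta$. Thus $T$ contains the initial accordion of $\delta$ exactly when $d_\delta=0$ in $N(T)$.

Define an involution $N\mapsto N^*$ on patterns. It keeps $r$, increases $d_\delta$ by one if $\delta$ carries no head, decreases it by one if $\delta$ carries two heads, and keeps it otherwise. This exchanges diagonals with zero and two heads. The rank is half the number of heads, so $\rk N^*=n-\rk N$. Moreover, $d_\delta=0$ in $N$ if and only if, in $N^*$, we have $d_\delta=1$ and $r$ vanishes at all angles of $\delta$. This means that $N^*$ has a simple serpent at $\delta$. Hence $\Phi(T)=N(T)^*$ satisfies (1) and (2).

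Let $X,Y$ be the arguments of $F_\D$ in \eqref{eq:FH}. Then $(x-1)X=1$, $(x-1)(1+X)=x$ and $(x-1)(1+Y)=xy$. By \eqref{eq:shelling},
\[
(x-1)^nF_\D(X,Y)=\sum_T x^{\asc T}y^{\iota(T)}=H_\D(x,y).
\]
Finally, $H_\D(x,1)=\sum_T x^{\rk N(T)}=h_\D(x)$.
\end{proof}

\begin{remark}
Patterns depend only on the \defn{side graph} of $\D$, whose vertices are the sides and whose edges are the diagonals and the undirected angles. So the same is true of $H_\D$ and $F_\D$. This contains the invariance of the $F$-triangle under twists, conjectured in~\cite{Cha} and proved in T.~Manneville's thesis (see~\cite[Section~1.1]{Man}).
\end{remark}

\subsection{Infinite type}

In general, the drawing of a pattern may contain closed serpents, and a semibrick may contain band modules. Say that two modules have the same \defn{shape} if their decompositions into string and band modules~\cite{BR} differ only in the scalar parameters of the bands.

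\begin{theorem}\label{thm:infinite}
For every dissection $\D$, recording the dimension vector $d$ and the ranks $r$ of the arrows gives a bijection from the shapes of semibricks of $A_\D$ to the patterns of $\D$.
\end{theorem}

We use the stratification of module varieties by ranks, as in~\cite{CW,GLS}.

\begin{proof}
Every module has $\eta_s\ge0$ at all sides. Fix $(d,r)$ with this property. Let $X$ be the variety of representations with these dimensions and ranks, and let $G=\prod_\delta \mathrm{GL}(d_\delta)$. A point of $X$ consists of a flag $I_s\subseteq K_s\subseteq\C^{d_\delta}$ for each side $s$, with $\dim I_s=r_{s^-}$ and $\codim K_s=r_{s^+}$, and of an isomorphism $\C^{d_\delta}/K_s\to I_{s'}$ for each angle $s\to s'$. So $X$ is nonempty and irreducible, and
\[
\dim X=\sum_s\big(r_{s^-}r_{s^+}+\eta_s r_{s^-}+\eta_s r_{s^+}\big)+\sum_\alpha r_\alpha^2=\dim G-\tfrac12\sum_s\eta_s^2 .
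\]
Finitely many shapes $\lambda$ occur in $X$. They partition it into constructible sets $X_\lambda$, exactly one of which is dense.

Let $\lambda$ have $m$ string summands and $b$ band summands. The difference $\sum d_\delta-\sum r_\alpha$ is $1$ for a string module and $0$ for a band module, so $m=\frac12\sum\eta_s$. The set $X_\lambda$ is the image of $G\times(\C^*)^b$. By Krull--Schmidt, the fibre over a module is a finite union of cosets of its automorphism group. Hence $\dim X_\lambda=\dim G+b-e$, where $e$ is the minimum of $\dim\End$ on $X_\lambda$. Altogether,
\[
e-(m+b)=\sum_s\binom{\eta_s}{2}+\codim_X X_\lambda .
\]
The left side vanishes if and only if some module of shape $\lambda$ is a semibrick. The right side vanishes if and only if $(d,r)$ is a pattern and $\lambda$ is its dense shape.
\end{proof}

\section{The $h$-vector}\label{sec:h}

From now on $\D$ is of finite type.

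\subsection{Positivity and log-concavity}

Call a nest \defn{reduced} if no diagonal carries two heads, and let $z(N)$ be the number of diagonals not crossed by $N$. Define $\gamma_\D$ by $h_\D(x)=(1+x)^n\gamma_\D\big(x/(1+x)^2\big)$.

\begin{corollary}\label{cor:gamma}
We have
\[
H_\D(x,y)=\sum_{N\text{ reduced}}x^{\rk N}(1+xy)^{z(N)}(1+x)^{n-2\rk N-z(N)} .
\]
In particular, the coefficients of $\gamma_\D$ form the $f$-vector of the flag complex of reduced nests.
\end{corollary}

\begin{proof}
Call $r_{s^-}+r_{s^+}$ the \defn{load} of the side $s$. A vector $r$ extends to a pattern if and only if the two loads of each diagonal differ by at most one. If they differ, then $d_\delta$ is forced and $\delta$ carries one head. If they are equal, then $\delta$ carries zero or two heads, at will. The second choice adds one to the rank, and creates a simple serpent exactly when the loads are zero. So each such $r$ gives one reduced nest, and summing over the choices gives the formula. Being a reduced nest is a condition on one or two serpents at a time, so these nests form a flag complex.
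\end{proof}

Nonnegativity of $\gamma_\D$ is predicted by \'S.~Gal's conjecture~\cite{Gal}; see~\cite{LT} for recent work on it. The point of the corollary is the flag complex, whose existence was asked about for all flag spheres by E.~Nevo and T.~K.~Petersen~\cite{NP}.

The side graph of a quadrangulated polygon is bipartite, since its only cycles come from cells without boundary edges. The next theorem therefore covers all Stokes complexes. Its proof adapts the treatment of Kostant's partition function in~\cite{HMMS}.

\begin{theorem}\label{thm:ulc}
If the side graph of $\D$ is bipartite and $h_\D=\sum h_kx^k$, then $h_k/\binom nk$ is log-concave in $k$.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be the linear operator $X^a\mapsto X^a/a!$. We use the following results of~\cite{BH}.
\begin{itemize}
\item If $\mathcal N(f)$ and $\mathcal N(g)$ are Lorentzian, then so is $\mathcal N(fg)$ (Corollary~3.8).
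\item Lorentzian polynomials are preserved by partial derivatives, by taking the multi-affine part (Corollary~3.5), and by nonnegative linear substitutions (Theorem~2.10).
\item If $\sum c_kx^ky^{n-k}$ is Lorentzian, then $c_k/\binom nk$ is log-concave (Example~2.26).
\end{itemize}
Colour the sides properly in black and white, and take $L\ge1$ bounding the entries of all patterns. Let $f$ be the product, over the edges $\{s,s'\}$ of the side graph, of $\sum_{j=0}^L X_s^jX_{s'}^{L-j}$. Each factor has normalization $(X_s+X_{s'})^L/L!$, so $\mathcal N(f)$ is Lorentzian.

With $s$ black, write the terms of a factor as $X_s^{d_\delta}X_{s'}^{L-d_\delta}$ for a diagonal and as $X_s^{L-r_\alpha}X_{s'}^{r_\alpha}$ for an angle. In the product, the exponent of a black side is $c_s+\eta_s$, where $c_s$ is $L$ times the number of angles at $s$. The exponent of a white side is $c_s+1-\eta_s$, where $c_s=L-1$. The multi-affine part of $\partial^c\mathcal N(f)$ is therefore
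\[
\sum_{\text{patterns}}\ \prod_{s\text{ black}}X_s^{\eta_s}\prod_{s\text{ white}}X_s^{1-\eta_s}.
\]
For each colour, the sum of the $\eta_s$ is $\sum d_\delta-\sum r_\alpha$, which is the rank. Substituting $x$ for the black variables and $y$ for the white ones gives $\sum h_kx^ky^{n-k}$.
\end{proof}

We do not know whether the bipartite hypothesis is needed.

\subsection{Nonreal roots}

Both $\gamma$-positivity and ultra log-concavity would follow from real-rootedness, which holds for associahedra. It fails in general.

\begin{theorem}\label{thm:roots}
There are infinitely many quadrangulations of polygons whose Stokes complex has an $h$-polynomial with a nonreal root.
\end{theorem}

We start from a weighted count with nonreal roots, and simulate the weights by attaching long tails. This strategy is borrowed from the study of chromatic roots~\cite{Sok}. Nonreal roots for related, nonpalindromic, counts of flows were found in~\cite{Ale}.

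\begin{proof}
\emph{Trees.} Let $\Gamma$ be a directed tree with all indegrees and outdegrees at most $2$, in which no edge goes from a vertex of outdegree $2$ to a vertex of indegree $2$. Split each vertex into an in-side and an out-side, carrying its incoming and outgoing edges. The components of the resulting graph are paths with at most three vertices. Place each component on consecutive edges of a square, and glue the two sides of each vertex. This gives a quadrangulation $\D$ of a polygon, whose diagonals and angles are the vertices and edges of $\Gamma$.

Call \defn{flow} a labelling of the edges by nonnegative integers such that inflow and outflow differ by at most one at each vertex. A vertex is \defn{unbalanced} if they differ. By the proof of Corollary~\ref{cor:gamma},
\[
\gamma_\D(t^2)=G_\Gamma(t):=\sum_{\text{flows}}t^{\#\{\text{unbalanced vertices}\}}.
\]
A nonreal root of $\gamma_\D$ gives a nonreal root of $h_\D$. So it suffices to find a root $t$ of $G_\Gamma$ with $t^2\notin\R$.

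\smallskip\emph{Paths.} The flows on a directed path with $m$ vertices are Motzkin paths, so its polynomial is
\[
g_m(t)=\sum_k\frac{m!}{(m-2k)!\,k!\,(k+1)!}\,t^{2k}.
\]
Comparing coefficients gives $(m+3)g_{m+1}=(2m+3)g_m-m(1-4t^2)g_{m-1}$. As $g_0=1$, the polynomials $g_m$ and $g_{m+1}$ have no common root with $4t^2\neq1$. As $m\to\infty$, both $g_m(s/m)$ and $g_{m+1}(s/m)$ converge locally uniformly to $\psi(s)=\sum_k s^{2k}/(k!(k+1)!)$. Since $\psi(is)=J_1(2s)/s$, where $J_1$ is the Bessel function, $\psi$ has a zero $s_0\neq0$.

\smallskip\emph{The core.} Start from an edge $p\to q$, and attach leaves of two kinds:
\begin{itemize}
\item at $p$, two sources of kind I and five sinks of kind II;
\item at $q$, eight sources of kind II and five sinks of kind I.
\end{itemize}
Replace each of $p$ and $q$ by a binary tree merging its incoming edges, followed by a binary tree splitting into its outgoing edges. Then subdivide every edge once. Let $K(t,W,w)$ count the flows on this tree, where an unbalanced vertex has weight $W$ if it is a leaf of kind I, weight $w$ if it is a leaf of kind II, and weight $t$ otherwise.

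For $t=0$, a flow is determined by its values at the leaves. Suppose that all seven leaves of kind I carry a unit. If $j$ sinks of kind II carry a unit, then $j\le2$ and exactly $j+3$ sources of kind II carry one. So the coefficient of $W^7$, the top power of $W$, in $K(0,W,w)$ is
\[
K_0(w)=\sum_{j=0}^2\binom5j\binom8{j+3}w^{2j+3}=14w^3(4+25w^2+40w^4).
\]
Since $25^2<4\cdot4\cdot40$, it has a simple root $w_0$ with $w_0^2\notin\R$.

\smallskip\emph{The tails.} At each source $v$ of kind I, attach $v\to v_1\to\dots\to v_m$. At each source $v$ of kind II, attach $v\to u\to v'\leftarrow v_1\leftarrow\dots\leftarrow v_m$. At the sinks, attach the reversed tails. The resulting tree $\Gamma_m$ satisfies the degree conditions above.

The two edges at a former leaf $v$ carry at most one unit in total. For kind I, the vertex $v$ and its tail thus contribute $a=g_{m+1}$ if the core edge at $v$ carries $0$, and $b=tg_m$ if it carries $1$. For kind II, the part starting at $v'$ is a reversed tail of kind I. Summing over the values on $v\to u$ and $u\to v'$ gives the contributions $a'=(1+t^2)a+2tb$ and $b'=t(a+tb)$. Put $\rho=t^2g_m/g_{m+1}$. Whenever $t$, $a$ and $a'$ are nonzero,
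\begin{equation}\label{eq:tails}
G_{\Gamma_m}(t)=a^7a'^{\,13}\,K\Big(t,\ \frac\rho t,\ \frac{t(1+\rho)}{1+t^2+2\rho}\Big).
\end{equation}

\smallskip\emph{The root.} Let $\varrho(t,w)=(t-w(1+t^2))/(2w-t)$. It satisfies
\begin{equation}\label{eq:varrho}
1+\varrho=\frac{w(1-t^2)}{2w-t},\qquad 1+t^2+2\varrho=\frac{t(1-t^2)}{2w-t}.
\end{equation}
The function $t^7K(t,\varrho(t,w)/t,w)$ is analytic near $(0,w_0)$, and equals $(-1/2)^7K_0(w)$ at $t=0$. By the implicit function theorem, it vanishes along an analytic curve $w=w(t)$ with $w(0)=w_0$. Consider
\[
f_m(t)=\varrho(t,w(t))\,g_{m+1}(t)-t^2g_m(t).
\]
Then $f_m(s/m)\to-\psi(s)/2$ locally uniformly. By Hurwitz's theorem, for large $m$ the function $f_m$ has a zero $t_m$ with $mt_m\to s_0$. In particular $t_m\ne0$ and $t_m\to0$.

At $t=t_m$ we have $a\neq0$, since otherwise $g_m$ would vanish too. So $\rho=\varrho(t_m,w(t_m))$. By \eqref{eq:varrho}, we have $a'=a(1+t^2+2\rho)\ne0$, and the last argument of $K$ in \eqref{eq:tails} is $w(t_m)$. Hence $G_{\Gamma_m}(t_m)=0$. If $t_m^2$ were real, then $\rho$ would be real, and so would $w(t_m)^2$. For large $m$ this contradicts $w(t_m)^2\to w_0^2$.
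\end{proof}

\section{The $M$-triangle}\label{sec:M}

Let $A$ be any finite-dimensional $\C$-algebra with $n$ simple modules and a finite support $\tau$-tilting complex. Define $F$ as before, the shifted projectives being the initial vertices. A subcategory of $\md A$ is \defn{wide} if it is closed under kernels, cokernels and extensions. Taking simple objects gives a bijection from wide subcategories to semibricks (see~\cite{Asa}). Let $\rk W$ be the number of simple objects of $W$, and let $\mu$ be the M\"obius function for inclusion. The \defn{$M$-triangle} is $M(x,y)=\sum_{U\subseteq V}\mu(U,V)x^{\rk V}y^{\rk U}$, and the identity $F=M$ is
\begin{equation}\label{eq:FM}
M(-x,-y/x)=(1-y)^nF\Big(\frac{x+y}{1-y},\frac y{1-y}\Big).
\end{equation}
For the algebra of a grid shape, the Grid-Tamari lattice is the lattice of torsion classes~\cite{PPP21}, so its shard intersection order is the poset of wide subcategories~\cite{Eno}. In this case \eqref{eq:FM} is the conjecture of~\cite{GM20}.

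View $\theta\in\R^n$ as a linear form on dimension vectors. A module is \defn{$\theta$-semistable} if $\theta$ vanishes on it and is nonpositive on its submodules. These modules form a wide subcategory $W_\theta$, whose simple objects are called \defn{$\theta$-stable}. For $W$ wide, let
\[
C(W)=\{\theta\mid W\subseteq W_\theta\}.
\]
This is a polyhedral cone. We call it \defn{simplicial} if its quotient by its lineality space is simplicial.

\begin{theorem}\label{thm:FM}
The identity \eqref{eq:FM} holds if and only if $C(W)$ is simplicial for every wide subcategory $W$.
\end{theorem}

We need one more group of known results~\cite{DIJ,Jas,BST,Yur,DIRRT}.

\begin{enumerate}
\item[(D)] The $g$-vectors realize the support $\tau$-tilting complex as a complete simplicial fan, in which the initial rays are the negative coordinate axes. On the relative interior of a cone $\sigma$, the category $W_\theta$ is constant; call it $W_\sigma$. It has $n-|\sigma|$ simple objects, with linearly independent dimension vectors. It is equivalent to the module category of an algebra whose support $\tau$-tilting complex is the link of $\sigma$. Every wide subcategory is of the form $W_\sigma$.
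\end{enumerate}
In particular, the rank is strictly increasing, and each $C(W)$ is a union of cones of the fan.

\begin{proof}[Proof of Theorem~\ref{thm:FM}]
\emph{Upper intervals.} Let $V$ be wide. By (D), the cone $C(V)$ has dimension $n-\rk V$. Its relative interior consists of the $\theta$ for which all simple objects of $V$ are stable. So a cone $\sigma$ is interior to $C(V)$ exactly when the simple objects of $V$ are simple in $W_\sigma$. By Euler's formula, the sum of $(-1)^{n-\rk V-|\sigma|}$ over these $\sigma$ is $1$.

Now fix $W$, a cone $\sigma\subseteq C(W)$, and $\theta$ in the relative interior of $\sigma$. The inequalities of $C(W)$ that are tight at $\theta$ come from the submodules on which $\theta$ vanishes, that is, from the subobjects in $W_\sigma$. So the tangent cone of $C(W)$ at $\theta$ is the preimage of the cone of $W$ computed inside $W_\sigma$. Its lineality space consists of the forms vanishing on those simple objects of $W_\sigma$ that are composition factors of objects of $W$. Let $\varphi(\sigma)$ be the dimension of the smallest face of $C(W)$ containing $\sigma$. Then exactly $\varphi(\sigma)-|\sigma|$ simple objects of $W_\sigma$ are not such factors. Choosing $V\supseteq W$ with $\sigma$ interior to $C(V)$ amounts to discarding some of them. Multiplying Euler's formula by $u^{n-\rk V}$ and summing over $V$ gives
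\begin{equation}\label{eq:R}
R_W(u):=\sum_{V\supseteq W}u^{n-\rk V}=\sum_{\sigma\subseteq C(W)}u^{|\sigma|}(1-u)^{\varphi(\sigma)-|\sigma|}.
\end{equation}

\smallskip\emph{Reformulation.} Call $\sigma$ \defn{positive} if it has no initial ray. The initial rays in $C(W)$ are indexed by the vertices outside the support of $W$, and they span its lineality space. For a set $I$ of these rays, the link of $I$ in $C(W)$ is a sphere if $C(W)$ is a linear space, and a ball otherwise. Accordingly, $\sum_{I\subseteq\sigma\subseteq C(W)}(-1)^{|\sigma|}$ is $(-1)^{\dim C(W)}$ or $0$, whatever $I$ is. By inclusion--exclusion, the sum of $(-1)^{|\sigma|}$ over the positive $\sigma\subseteq C(W)$ is $0$ unless $C(W)=\{0\}$, that is, unless $W=\md A$. Therefore
\[
(-1)^{n-\rk V}\mu(V,\md A)=\#\{\sigma\text{ positive}\mid W_\sigma=V\}.
\]
Expanding the powers of $x+y$ shows that the right side of \eqref{eq:FM} is the sum, over positive $\sigma$, of $x^{|\sigma|}$ times the $h$-polynomial in $y$ of the link of $\sigma$. By (B), (C) and (D), this $h$-polynomial is $\sum_{U\subseteq W_\sigma}y^{\rk U}$. Define $\zeta_u(U,V)=u^{\rk V-\rk U}$ in the incidence algebra. Then \eqref{eq:FM} reads
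\begin{equation}\label{eq:zeta}
(\zeta_y\,\zeta_{-x}^{-1}\,\zeta_1)(0,\md A)=(\zeta_y\,\zeta_1\,\zeta_{-x}^{-1})(0,\md A).
\end{equation}

\smallskip\emph{Sufficiency.} Suppose that all the cones are simplicial. In suitable coordinates on its span, $C(W)=\R^\ell\times\R_{\ge0}^k$. Add the $k$ negative axes of the second factor, and join each $\sigma\subseteq C(W)$ with every set of these axes whose coordinates vanish on $\sigma$. This gives a complete simplicial fan. Since $\ell+k-\varphi(\sigma)$ axes are available for $\sigma$, its $h$-polynomial is \eqref{eq:R}. So $R_W$ is palindromic, by the Dehn--Sommerville relations.

The same argument applies inside each $V=W_\sigma$, because the cones computed there come from tangent cones and are again simplicial. Thus every interval has symmetric rank numbers. This says that $\zeta_u\zeta_v=\zeta_v\zeta_u$, and \eqref{eq:zeta} follows.

\smallskip\emph{Necessity.} Let $C(W)$ have dimension $d$, lineality dimension $\ell$ and $f$ facets, and let it contain $v$ rays of the fan. By \eqref{eq:R}, the coefficient of $u$ in $R_W$ is $v-\ell$.

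For the coefficient of $u^{d-1}$, the cones interior to a facet of $C(W)$ contribute $1$ in total, by Euler's formula. By reciprocity for triangulated balls and spheres, the cones interior to $C(W)$ sum to $u^dh(1/u)$, where $h(u)=1+(v-d)u+\cdots$ is the $h$-polynomial of the triangulation of $C(W)$. So this coefficient is $v-d+f$.

Now set $y=1$ in \eqref{eq:zeta} and take the coefficient of $x$. On the left, we count the pairs $W\subseteq V$ with $\rk V=\rk W+1$. On the right, we count those with $\rk V=n-1$. The difference is
\[
\sum_W\big([u^{d-1}]R_W-[u]R_W\big)=\sum_W\big(f-(d-\ell)\big).
\]
Each term is nonnegative, and vanishes only if $C(W)$ is simplicial.
\end{proof}

\begin{corollary}
The identity \eqref{eq:FM} fails for a quadrangulation with six squares, and for the grid shape $\{(i,j)\in\mathbb Z^2\mid |i|+|j|\le2\}$. The $F=M$ conjecture of~\cite{GM20} is therefore false.
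\end{corollary}

\begin{proof}
Glue two squares along a diagonal $c$, and glue a further square to each of the four edges adjacent to $c$. This quadrangulation and the grid shape give the same algebra. Its quiver has arrows $a\to c\to a'$ and $b\to c\to b'$, and the paths $a\to c\to b'$ and $b\to c\to a'$ are zero. The uniserial modules on $a\to c\to a'$ and $b\to c\to b'$ form a semibrick. The cone of its wide subcategory is given by
\[
\theta_a+\theta_{a'}=\theta_b+\theta_{b'}=-\theta_c,\qquad \theta_a,\theta_b\ge0,\qquad\theta_{a'},\theta_{b'}\le0 .
\]
It is a cone over a square, so Theorem~\ref{thm:FM} applies.
\end{proof}

In this example, a direct count gives $367$ and $366$ for the two coefficients compared at the end of the proof of Theorem~\ref{thm:FM}.

\end{document}
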